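# A 0.614-competitive algorithm for online matching with arbitrary stochastic rewards

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized 0.614-competitive algorithm for vertex-weighted online matching with stochastic rewards, with no assumption on the success probabilities. The benchmark is the fully adaptive offline policy. The best previous ratios were 0.5314 with vertex weights and 0.5915 without them. Our ratio also exceeds the best one known for vanishingly small heterogeneous probabilities, which was 0.611.

## 1. The problem and the result

The model is due to Mehta and Panigrahi [MP12]. There are $n$ resources with weights $r_i>0$. Arrivals $t=1,\dots,T$ come one at a time, and arrival $t$ reveals probabilities $p_{it}\in[0,1]$. The algorithm either skips the arrival or probes one available resource $i$. The probe succeeds independently with probability $p_{it}$. A success earns $r_i$ and makes $i$ unavailable. The instance is fixed in advance, and $T$ is unknown.

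Let ALG be the algorithm's expected reward. Let OPT be the expected reward of the best *fully offline* policy. Such a policy knows the instance and may process the arrivals in any adaptive order. It makes at most one probe per arrival, and learns an outcome only after probing.

### Previous results

| Probabilities | Weights | Ratio | Source |
|---|---|---|---|
| arbitrary | arbitrary | 0.5314 | Udwani [U26] |
| arbitrary | unit | 0.5915 | Udwani [U26] |
| vanishing | arbitrary | 0.596 | Goyal and Udwani [GU23] |
| vanishing | unit | 0.611 | Huang et al. [H+23] |

The last result is stated against the weaker benchmark that must follow the arrival order. Its authors remark that it extends to vertex weights.

For decomposable probabilities $p_{it}=p_ip_t$, Goyal and Udwani obtain $1-1/e\approx0.632$. No algorithm can exceed $1-1/e$ [KVV90], even for vanishing probabilities [AS24].

### New result

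Throughout, $\Gamma=0.6148$.

> **Theorem 1.** For every $\varepsilon\in(0,1)$ there is a randomized online algorithm such that, for all weights and all probabilities,
> $$\mathrm{ALG}\ \ge\ (\Gamma-\varepsilon)\,\mathrm{OPT}.$$
> At arrival $t$ it uses $\mathrm{poly}(n,t,1/\varepsilon)$ real arithmetic operations and random draws.

This improves every row of the table. In particular, it removes the small-probability assumption from the 0.596 theorem of [GU23] and raises its constant.

We do not reach $1-1/e$, and whether that ratio is attainable remains open. Theorem 1 does not concern the expectation LP benchmark, against which no algorithm can exceed 0.597 [Z+24].

### Method

The proof has three main ingredients.

1. After each probe, the algorithm samples outcomes for all the edges it did not probe, and updates its state as if it had seen them. We then condition on the whole table of outcomes, which removes the probabilities from the rounding problem.
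2. Fractional shares are rounded by sampling in proportion to *martingale weights*. After a change of measure under which one resource survives, its competitors' weights still have mean at most one.
3. Prices are set from the selection probabilities of this rounding rule. A single inequality about a scalar recursion shows that prices never need to rise.

The path-based coupling with OPT comes from [GU23], and the gain splitting follows [DJK13]. Online correlated rounding originates in [FHTZ22], and [G+21] uses proportional sampling with deterministic weights. Our change of measure is related to the infinite-budget comparison runs of [HZ20, GU23]. We also use the multiplicative weights method [AHK12]. The only result used without proof is Hoeffding's inequality.

## 2. The outcome table

Draw independent variables $\xi_{it}\sim\mathrm{Bernoulli}(p_{it})$ in advance. A probe of $(i,t)$ succeeds exactly when $\xi_{it}=1$.

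Fix an optimal offline policy, which we may take to be deterministic. Let $o_{it}=o_{it}(\xi)$ indicate that it probes $(i,t)$. Then $\mathrm{OPT}=\mathbb E\sum_{i,t}r_io_{it}\xi_{it}$, and

$$\sum_i o_{it}\le1,\qquad \sum_t o_{it}\xi_{it}\le1,\qquad o_{it}\text{ does not depend on }\xi_{it}.\tag{1}$$

The last property holds because the policy cannot see $\xi_{it}$ before probing $(i,t)$.

By considering the policy that probes only resource $i$, we also get

$$r_ip_{it}\ \le\ r_i\Pr[\xi_{is}=1\text{ for some }s]\ \le\ \mathrm{OPT}.\tag{2}$$

These are the only properties of the benchmark that we use.

## 3. A selection rule with martingale weights

Add a dummy resource $0$ with $\xi_{0s}=0$ for all $s$. Selecting it means skipping the arrival.

A *share vector* is a strictly positive probability vector on $\{0,\dots,n\}$. A *schedule* is a deterministic sequence of pairs $(a_s,\xi_s)$, where $a_s$ is a share vector and $\xi_s$ is a 0/1 outcome vector.

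**Selection rule.** Start with $M_j(0)=1$ for all $j$. In round $s$, select $J_s=j$ with probability

$$\pi_{js}=\frac{a_{js}M_j(s-1)}{\sum_k a_{ks}M_k(s-1)}.\tag{3}$$

Then set

$$M_j(s)=\begin{cases}M_j(s-1),&\xi_{js}=0,\\[2pt] M_j(s-1)\,\dfrac{\mathbf 1[J_s\ne j]}{1-\pi_{js}},&\xi_{js}=1.\end{cases}\tag{4}$$

Since $M_0\equiv1$, we have $\pi_{js}<1$ for $j\ge1$, so the rule is well defined. A weight becomes zero exactly when its resource is selected with outcome 1. Thus only available resources are selected.

Write $x_{is}=\Pr[J_s=i]$. This number depends only on $a_1,\dots,a_s$ and $\xi_1,\dots,\xi_{s-1}$.

> **Theorem 2.** Fix a schedule, a resource $i\ge1$ and a round $t$. Put $Y_s=\prod_{k\le s}(1-\xi_{ik}a_{ik})$. Then
> $$\sum_{s<t}\xi_{is}Y_{s-1}x_{is}\;+\;Y_{t-1}\frac{x_{it}}{a_{it}}\ \ge\ \Gamma .$$

We deduce this from the following inequality, proved in Section 5.

> **Proposition 3.** Let $a_1,a_2,\ldots\in(0,1)$ be numbers such that $Y_m=\prod_{k\le m}(1-a_k)$ tends to $0$. Let $Z_m>0$ be arbitrarily dependent random variables with $\mathbb EZ_m\le1-a_m$. Define
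> $$q_0=1,\qquad \Delta_m=\frac{a_mq_{m-1}}{a_m+q_{m-1}Z_m},\qquad q_m=q_{m-1}-\Delta_m .$$
> Then $\sum_{m\ge1}Y_{m-1}\,\mathbb E\Delta_m\ge\Gamma$.

**Proof of Theorem 2.** By (4), each $M_j$ is a martingale with mean one.

For $j\ne i$, the product $M_iM_j$ is a supermartingale. Indeed, if at most one of $\xi_{is},\xi_{js}$ equals 1, its conditional mean does not change in round $s$. If both equal 1, its conditional mean is multiplied by

$$\frac{1-\pi_{is}-\pi_{js}}{(1-\pi_{is})(1-\pi_{js})}\le1 .$$

Let $Q$ be the probability measure with density $M_i(t-1)$. If $s\le t$ and $X$ is determined by the first $s-1$ selections, then $\mathbb E_QX=\mathbb E[M_i(s-1)X]$. Define

$$Z_s=\sum_{j\ne i}a_{js}M_j(s-1)>0 .$$

The supermartingale property gives

$$\mathbb E_QZ_s=\sum_{j\ne i}a_{js}\,\mathbb E[M_i(s-1)M_j(s-1)]\le1-a_{is}.$$

Under $Q$, the weights $M_i(s)$ with $s<t$ are almost surely positive. Put $q_s=1/M_i(s)$ and

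$$\Delta_s=q_{s-1}\pi_{is}=\frac{a_{is}q_{s-1}}{a_{is}+q_{s-1}Z_s}.$$

Since $\pi_{is}=0$ whenever $M_i(s-1)=0$, we have $\mathbb E_Q\Delta_s=\mathbb E\pi_{is}=x_{is}$. Moreover, (4) gives $q_s=q_{s-1}-\xi_{is}\Delta_s$ for $s<t$, almost surely under $Q$.

Now apply Proposition 3 under $Q$. As its input, list the pairs $(a_{is},Z_s)$ with $s<t$ and $\xi_{is}=1$, and then repeat the pair $(a_{it},Z_t)$ forever.

The initial pairs contribute $\sum_{s<t}\xi_{is}Y_{s-1}x_{is}$. The function $aq/(a+qZ)$ increases with $q$, so each decrement in the repeated part is at most $\Delta_t$. That part therefore contributes at most

$$Y_{t-1}x_{it}\sum_{k\ge0}(1-a_{it})^k=Y_{t-1}\frac{x_{it}}{a_{it}}.\qquad\blacksquare$$

## 4. The algorithm and its analysis

### 4.1 The algorithm

The algorithm stores the schedule so far, the weights $M_j$ of one actual run of the selection rule, and a *price* $W_i$ for each $i\ge1$. Initially $W_i=\Gamma$. Set

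$$\delta_t=\frac{\varepsilon}{4(n+2)t^2},\qquad L_t=\left\lceil\frac{\ln(n+1)}{\delta_t^2}\right\rceil,\qquad R_t=\max_i r_ip_{it}.$$

Note that $(n+2)\sum_t\delta_t\le\varepsilon/2$. Arrivals with $R_t=0$ can be discarded.

For a share vector $a$, let $x_i(a)$ be the probability that a *fresh* run of the selection rule selects $i$ in round $t$. This run uses the stored schedule in rounds $1,\dots,t-1$ and uses $a$ in round $t$. For now, assume that we can obtain estimates

$$x_i(a)\le\tilde x_i(a)\le x_i(a)+\delta_t.\tag{5}$$

The estimates may be randomized, but they do not look at the actual run. Section 4.3 obtains them by simulation.

**At arrival $t$:**

1. Let $a^1$ be the uniform share vector. For $\ell=1,\dots,L_t$, compute for each $i\ge1$
$$w_i^\ell=\min\left\{W_i,\ \frac{(W_i-\tilde x_i(a^\ell))^+}{1-a_i^\ell}\right\},\qquad g_i^\ell=r_ip_{it}w_i^\ell .$$
Put $g_0^\ell=0$, and define the next share vector by $a_j^{\ell+1}\propto a_j^\ell(1+\delta_tg_j^\ell/R_t)$.
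2. Choose $\ell\in\{1,\dots,L_t\}$ uniformly at random, and set $(a_t,w_t,g_t)=(a^\ell,w^\ell,g^\ell)$.
3. Select $J_t$ by (3), using the actual weights. If $J_t\ne0$, probe it.
4. Record the probe's outcome in $\xi_t$. For each unprobed $i\ge1$, sample $\xi_{it}\sim\mathrm{Bernoulli}(p_{it})$ independently.
5. Update the weights by (4), and append $(a_t,\xi_t)$ to the schedule. For every $i$ with $\xi_{it}=1$, set $W_i\leftarrow w_{it}$.

Shares, outcomes and prices are maintained for all resources, including those that are unavailable in the actual run.

### 4.2 Analysis with accurate estimates

Given the past and $J_t$, the vector produced in step 4 has the product Bernoulli law. We may therefore assume that it is column $t$ of the table in Section 2, revealed after $J_t$ is chosen.

The schedule and the prices depend only on that table and on the randomness of steps 1 and 2. Conditional on these, the actual run is exactly the selection rule on a deterministic schedule. Writing $x_{it}=x_i(a_t)$, we obtain

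$$\mathrm{ALG}=\mathbb E\sum_{i,t}r_i\xi_{it}x_{it}.\tag{6}$$

Let $W_{it}$ be the price after round $t$. By construction it is nonincreasing in $t$ and lies in $[0,\Gamma]$.

**Lemma 4.** For all $i\ge1$ and all $t$,
$$x_{it}\ \ge\ (W_{i,t-1}-w_{it})+a_{it}w_{it}-\delta_t .$$

*Proof.* We first show that $x_{it}\ge a_{it}W_{i,t-1}$. This is trivial if $W_{i,t-1}=0$. Otherwise all earlier prices of $i$ are positive. By step 1 and (5), every $s<t$ with $\xi_{is}=1$ then satisfies

$$(1-a_{is})W_{is}\le W_{i,s-1}-x_{is}.$$

Multiply by $Y_{s-1}$, sum over these $s$, and apply Theorem 2:

$$Y_{t-1}W_{i,t-1}\ \le\ \Gamma-\sum_{s<t}\xi_{is}Y_{s-1}x_{is}\ \le\ Y_{t-1}\frac{x_{it}}{a_{it}}.$$

Since $Y_{t-1}>0$, the claim follows.

Consequently, the minimum in step 1 is attained by its second argument. Hence

$$(1-a_{it})w_{it}=(W_{i,t-1}-\tilde x_i(a_t))^+\ge W_{i,t-1}-x_{it}-\delta_t.\qquad\blacksquare$$

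Let $\bar g_{jt}$ be the average of $g_j^\ell$ over the $L_t$ iterations in round $t$. Put $\beta_t=\max_j\bar g_{jt}\ge0$.

**Lemma 5.** $\ \mathbb E\langle a_t,g_t\rangle\ge\mathbb E\beta_t-2\delta_tR_t$.

*Proof.* Omit the subscript $t$. For each $j$, the inequality $a_j^{L+1}\le1$ says that

$$\prod_{\ell\le L}\left(1+\frac{\delta g_j^\ell}{R}\right)\le(n+1)\prod_{\ell\le L}\left(1+\frac{\delta\langle a^\ell,g^\ell\rangle}{R}\right).$$

Take logarithms, using $0\le g_j^\ell\le R$ and $z-z^2\le\ln(1+z)\le z$ for $z\ge0$. This gives

$$\frac1L\sum_\ell\langle a^\ell,g^\ell\rangle\ \ge\ \bar g_j-\delta R-\frac{R\ln(n+1)}{\delta L}\ \ge\ \bar g_j-2\delta R .$$

Maximize over $j$ and take expectations. $\blacksquare$

Define
$$V=\mathbb E\Big[\sum_ir_i(\Gamma-W_{iT})+\sum_t\beta_t\Big].$$

**Lower bound on ALG.** Substitute Lemma 4 into (6). The terms $\xi_{it}(W_{i,t-1}-w_{it})$ sum over $t$ to $\Gamma-W_{iT}$. Since $\xi_{it}$ is independent of $(a_t,w_t)$,

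$$\mathbb E\sum_i r_i\xi_{it}a_{it}w_{it}=\mathbb E\langle a_t,g_t\rangle .$$

Lemma 5 and the bound $R_t\le\mathrm{OPT}$ from (2) now give

$$\mathrm{ALG}\ \ge\ V-(n+2)\sum_t\delta_tR_t\ \ge\ V-\frac\varepsilon2\,\mathrm{OPT}.\tag{7}$$

**Upper bound on OPT.** Write

$$\Gamma\cdot\mathrm{OPT}=\mathbb E\sum_{i,t}r_io_{it}\xi_{it}(\Gamma-w_{it})+\mathbb E\sum_{i,t}r_io_{it}\xi_{it}w_{it}.$$

If $\xi_{it}=1$, then $w_{it}=W_{it}\ge W_{iT}$. By (1), the first term is therefore at most $\mathbb E\sum_ir_i(\Gamma-W_{iT})$.

For the second term, note that neither $o_{it}$ nor $w_{it}$ depends on $\xi_{it}$. Also, the index chosen in step 2 is independent of the table and the current iterates taken together. Thus

$$\mathbb E[r_io_{it}\xi_{it}w_{it}]=\mathbb E[o_{it}g_{it}]=\mathbb E[o_{it}\bar g_{it}]\le\mathbb E[o_{it}\beta_t].$$

Summing and using $\sum_io_{it}\le1$, we get $\Gamma\cdot\mathrm{OPT}\le V$. Together with (7), this yields

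$$\mathrm{ALG}\ge(\Gamma-\varepsilon/2)\,\mathrm{OPT}.\tag{8}$$

### 4.3 Estimates by simulation

For each query in round $t$, simulate

$$N_t=\left\lceil2\delta_t^{-2}\ln(2nL_t/\delta_t)\right\rceil$$

fresh runs of the selection rule. Let $\tilde x_i(a)$ be the empirical frequency of $i$ in round $t$, plus $\delta_t/2$. The total work at arrival $t$ is $O(ntL_tN_t)$.

By Hoeffding's inequality, each estimate violates (5) with probability at most

$$2\exp(-N_t\delta_t^2/2)\le\frac{\delta_t}{nL_t}.$$

This holds conditional on the whole table and on all earlier randomness. So, for each table, the probability that any estimate fails is at most $\sum_t\delta_t$.

Compare this algorithm with an ideal one that replaces each failed estimate by the exact value. The ideal algorithm satisfies (8), and the two agree unless an estimate fails.

On a given table, any run earns at most $\sum_ir_i\mathbf 1[\xi_{is}=1\text{ for some }s]$. By (2), this quantity has mean at most $n\cdot\mathrm{OPT}$. The expected loss from failed estimates is therefore at most

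$$n\,\mathrm{OPT}\sum_t\delta_t\le\frac{\varepsilon}{2}\,\mathrm{OPT}.$$

This proves Theorem 1, given Proposition 3.

## 5. Proof of Proposition 3

We attach a multiplier to each constraint $\mathbb EZ_m\le1-a_m$ and then argue on each sample path with a potential function. Let

$$h(y)=0.27+0.63\,y .$$

For $0\le u\le Y\le1$ and $0\le q\le1$, define

$$I(Y,u)=2\int_u^Yh(y)\sqrt{y-u}\,dy,\qquad U(q,Y)=\min_{0\le u\le Y}\{uq+I(Y,u)\}.$$

Choosing $u=Y$ shows that $0\le U(q,Y)\le Y$.

### 5.1 An integral inequality

**Lemma 6.** Let $0\le u'\le u\le Y\le1$ with $u'<Y$, and put $b=\sqrt{Y-u'}-\sqrt{u-u'}$. Then

$$\int_{u'}^Yh(y)\min\left\{\sqrt{y-u'},\ b\sqrt{Y/y}\right\}dy\ \ge\ \int_u^Yh(y)\sqrt{y-u}\,dy .$$

*Proof.* Rescale $y,u,u'$ by $Y$. We have

$$h(Yy)=(0.27-0.21Y)+0.21Y(1+3y),$$

and both coefficients are nonnegative. It therefore suffices to prove the inequality for $Y=1$, with $h$ replaced by each of $1$ and $1+3y$.

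Put $D=1-u'$ and write $u=u'+D\omega^2$ with $\omega\in[0,1]$. Let

$$B=1-\omega,\qquad v=\sqrt{1-\omega^2},$$

so that $b=B\sqrt D$ and $v^2=B(2-B)$. Substitute $y=1-D+Dx$ and divide both sides by $D^{3/2}$. We claim that both cases follow from

$$\int_0^1\min\{\sqrt x,B\}\,dx\ \ge\ \int_{\omega^2}^1\sqrt{x-\omega^2}\,dx,\tag{A}$$

$$\int_0^1\min\{(1+3x)\sqrt x,\ B(3+x)\}\,dx\ \ge\ \int_{\omega^2}^1(1+3x)\sqrt{x-\omega^2}\,dx.\tag{B}$$

For the weight $1$, use $1/\sqrt y\ge1$ and (A).

For the weight $1+3y$, use the identity

$$(1+3y)\sqrt y=y(3+y)+\sqrt y\,(1-\sqrt y)^3.\tag{9}$$

It implies $(1+3y)/\sqrt y\ge3+y$. So the left integrand is at least $\min\{(1+3y)\sqrt x,\ B(3+y)\}$. Furthermore,

$$1+3y=4(1-D)+D(1+3x),\qquad 3+y=4(1-D)+D(3+x).$$

A minimum of sums is at least the sum of the minima. Hence $4(1-D)$ times (A), plus $D$ times (B), gives this case.

**Proof of (A).** The two sides are $B-B^3/3$ and $2v^3/3$. Both are nonnegative, and nine times the difference of their squares is

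$$B^2(3-B^2)^2-4B^3(2-B)^3=B^2(1-B)^3(9-5B)\ge0 .$$

**Proof of (B).** Call the left side $\mathcal L$. The right side equals $\mathcal R=\frac83v^3-\frac45v^5$.

If $v\le1/2$, then (9) gives

$$\mathcal L\ge3\int_0^1\min\{x,B\}\,dx=\tfrac32v^2\ge\tfrac83v^3\ge\mathcal R .$$

If $v\ge1/2$, then

$$\tfrac{28}{15}-2\omega^2-\mathcal R=\tfrac2{15}(1-v)^2(6v^3+12v^2-2v-1)\ge0 .$$

Since $\int_0^1(1+3x)\sqrt x\,dx=\frac{28}{15}$, we have $\mathcal L=\frac{28}{15}-\mathcal E$, where

$$\mathcal E=\int_0^1\big((1+3x)\sqrt x-B(3+x)\big)^+dx .$$

It remains to show that $\mathcal E\le2\omega^2$.

The ratio $(1+3x)\sqrt x/(3+x)$ increases from $0$ to $1$. So the expression inside the positive part is nonnegative exactly on an interval $[1-d,1]$, with $d\in[0,1]$. Put $z=1-x$. By (9), this expression equals

$$(4-z)(\omega-z)+z^3\frac{\sqrt x}{(1+\sqrt x)^3}\ \le\ (4-z)(\omega-z)+\frac{z^3}4 .$$

Integrating over $0\le z\le d$ gives

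$$\begin{aligned}\mathcal E&\le4\omega d-2d^2-\frac{\omega d^2}2+\frac{d^3}3+\frac{d^4}{16}\\&=2\omega^2-2\left(\omega-d+\frac{d^2}8\right)^2-d^3\left(\frac16-\frac{3d}{32}\right)\ \le\ 2\omega^2.\qquad\blacksquare\end{aligned}$$

### 5.2 One step of the recursion

**Lemma 7.** Let $0<Y'<Y\le1$ and $0<\Delta<q\le1$. Put

$$c=\frac{Y-Y'}{Y'}\int_{Y'}^Yy\,h(y)^2\,dy .$$

Then

$$Y\Delta+c\left(\frac1\Delta-\frac1q\right)+U(q-\Delta,Y')\ \ge\ U(q,Y).$$

*Proof.* Let $u'$ attain the minimum defining $U(q-\Delta,Y')$. Set

$$D=Y-u',\qquad \rho=\min\{\sqrt c/q,\sqrt D\},\qquad u=u'+\rho^2,\qquad b=\sqrt D-\rho .$$

Then $u'\le u\le Y$, and $b$ is as in Lemma 6. We first check that

$$D\Delta+c\left(\frac1\Delta-\frac1q\right)\ \ge\ \rho^2q+2b\sqrt c.\tag{10}$$

If $\rho=\sqrt c/q$, the right side is $2\sqrt{cD}-c/q$, and (10) is the AM–GM inequality. Otherwise $\rho^2=D$, $b=0$ and $c\ge Dq^2\ge Dq\Delta$. In that case the left side is at least $D\Delta+D(q-\Delta)=Dq$, as required.

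By (10), the left side of the lemma is at least

$$uq+2b\sqrt c+I(Y',u').$$

Next, Cauchy–Schwarz gives

$$\left(\int_{Y'}^Yh(y)\sqrt{Y/y}\,dy\right)^2\le\int_{Y'}^Yy\,h(y)^2dy\cdot\int_{Y'}^Y\frac Y{y^2}\,dy=c .$$

Therefore, by Lemma 6,

$$2b\sqrt c+I(Y',u')\ \ge\ 2\int_{u'}^Yh(y)\min\left\{\sqrt{y-u'},\ b\sqrt{Y/y}\right\}dy\ \ge\ I(Y,u).$$

Finally, $uq+I(Y,u)\ge U(q,Y)$. $\blacksquare$

### 5.3 Summing the steps

In Proposition 3 we have $0<\Delta_m<q_{m-1}$ and

$$\frac1{\Delta_m}-\frac1{q_{m-1}}=\frac{Z_m}{a_m},\qquad\frac{Y_{m-1}-Y_m}{Y_m}=\frac{a_m}{1-a_m}.$$

So on every sample path, Lemma 7 gives

$$Y_{m-1}\Delta_m+\frac{Z_m}{1-a_m}\int_{Y_m}^{Y_{m-1}}y\,h(y)^2dy\ \ge\ U(q_{m-1},Y_{m-1})-U(q_m,Y_m).$$

Take expectations and sum over $m$. Since $\mathbb EZ_m\le1-a_m$ and $0\le U(q_m,Y_m)\le Y_m\to0$, we obtain

$$\sum_{m\ge1}Y_{m-1}\mathbb E\Delta_m\ \ge\ U(1,1)-\int_0^1y\,h(y)^2dy.\tag{11}$$

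### 5.4 The constant

The integral in (11) equals

$$\frac{0.27^2}2+\frac{2(0.27)(0.63)}3+\frac{0.63^2}4=0.249075 .$$

Substituting $u=1-v^2$ in the definition of $U$ gives

$$U(1,1)=1-\max_{0\le v\le1}P(v),\qquad P(v)=v^2-1.2v^3+0.336v^5 .$$

We have $P'(v)=v\,\phi(v)$, where $\phi(v)=2-3.6v+1.68v^3$ is convex on $[0,1]$. Direct evaluation gives

$$\phi(0.76)=0.00147968,\qquad \phi(0.77)=-0.00502456,$$
$$P(0.76)<0.136023,\qquad P(1)=0.136 .$$

Convexity of $\phi$ now gives three facts.

- On $[0,0.76]$, $\phi$ is positive, so $P\le P(0.76)$.
- On $[0.76,0.77]$, $\phi\le0.0015$, so $P\le P(0.76)+0.000015$.
- On $[0.77,1]$, $\phi$ changes sign at most once, from negative to positive. So $P$ is largest at an endpoint.

Hence $\max P<0.1361$, and the right side of (11) exceeds

$$1-0.1361-0.249075=0.614825>\Gamma .$$

This proves Proposition 3, and with it Theorems 2 and 1. $\blacksquare$
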